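\documentclass[12pt]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\vcomp}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\hcomp}[2]{[\,#1\;\;#2\,]}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\Qbar}{\overline{\bbQ}}
\newcommand{\Prof}{\mathbb{P}\mathrm{rof}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
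\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Tilings and Embeddings of Double Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\bf R\'esum\'e.}
Une cat\'egorie double se plonge dans une cat\'egorie double de quintettes
si et seulement si deux carr\'es distincts ne sont jamais reli\'es par
d\'ecoupage et fusion de pav\'es. Cette condition peut \^etre en d\'efaut,
et elle est ind\'ecidable pour les cat\'egories doubles finies.
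\\
{\bf Abstract.}
We solve the embedding problem for double categories. A double category
embeds in the quintets of a 2-category if and only if no two distinct squares
are connected by cutting and merging rectangular tiles. The same condition
governs embeddings in double categories with folding or cofolding, and
faithful pseudo double functors to framed bicategories. It fails for a double
category with sixteen objects. We prove that it is undecidable for finite
double categories, so that no finite list of axioms expresses it. We also show
that the double categories which embed fully in quintets are those in which
all rectangular tilings can be composed coherently.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Double categories appeared in 1963 together with a basic example, Ehresmann's
double category of quintets \cite{Ehresmann}, whose morphisms are functors and
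whose squares are natural transformations. The construction turns any
2-category $\bfK$ into a double category $\bbQ\bfK$. Most double categories
studied since then stay close to this example. Spans, bimodules and
profunctors form framed bicategories \cite{Shulman}, in which every square can
be folded into a 2-cell. Fiore, Gambino and Kock \cite{FGK} make systematic
use of this proximity: given a {\em folding} or a {\em cofolding}, they reduce
double adjunctions to the horizontal 2-category, and given a cofolding they do
the same for free monads. They also draw attention to a feature that sets
double categories apart. Some arrangements of squares with matching sides
cannot be composed, the smallest being the {\em pinwheel} of Dawson and Par\'e
\cite{DawsonPare}.

One would like to know how far the reduction to 2-categories reaches. Can a
folding or a cofolding be adjoined to every double category without
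identifying any squares? Is there a Cayley theorem, realizing every double
category by functors and natural transformations? In this paper we show that
these are the same question and that the answer is negative. We identify the
exact obstruction, and we prove that no algorithm detects it.

The obstruction is easy to describe. Consider rectangles tiled by squares of a
double category $\bbD$. We may merge two tiles with a common side, and we may
cut a tile in two along a factorization of its label. Call $\bbD$ {\em
unambiguous} if a sequence of such moves never leads from one square to a
different square. The sequence may pass through tilings that cannot be
composed. Our first main result, Theorem~\ref{thm:embedding}, says that $\bbD$
is unambiguous if and only if it embeds in $\bbQ\Cat$, if and only if it embeds
in a double category with folding, or in one with cofolding, if and only if it
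has a faithful pseudo double functor to a framed bicategory.
Theorem~\ref{thm:full} adds that $\bbD$ embeds {\em fully} in a double category
of quintets exactly when all its rectangular tilings can be given coherent
composites.

Proposition~\ref{prop:pinwheel} exhibits an ambiguous double category with
sixteen objects and fifteen non-identity squares. Thus framed bicategories
obey laws, expressed in terms of the two compositions alone, which do not
follow from the axioms of double categories. One might hope to repair this by
adding a few axioms about pinwheels. Our second main result,
Theorem~\ref{thm:undecidable}, rules that out: it is undecidable whether a {\em
finite} double category, given by its composition tables, is embeddable.
Indeed, no algorithm separates the finite double categories that are not
embeddable from those that embed in the quintets of a finite 2-category.

The embedding problem goes back to A.~and C.~Ehresmann, who constructed a left
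adjoint to $\bbQ$ in \cite[Proposition~8]{EE}. As we recall it, that paper also
asserts that every double category is a double subcategory of a double
category of quintets. We have not rechecked its wording, and nothing below
depends on it; Proposition~\ref{prop:pinwheel} shows that the assertion in this
form is false. The closest positive result is due to Delpeuch \cite{Delpeuch},
who translates {\em free} double categories faithfully into free 2-categories,
and who suggests on this basis that double categories are no more expressive
than 2-categories. The idea of building up a tiling along a staircase is his.
Di Lavore and Rom\'an \cite{DiLavoreRoman} use his translation to define double
categories with pinwheel composites. The new difficulty for an arbitrary
double category is that a morphism can factor in many incompatible ways, so
that a square need not fit against the tiles already in place.

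The study of tilings in double categories is due to Dawson and Par\'e
\cite{DawsonPare,Dawson,DawsonPareFree}. In particular, so are the device of
composing a pinwheel by factoring one tile and the question whether the outcome
depends on the factorization. Our small counterexample is an application of
that device. Dawson, Par\'e and Pronk \cite{DPP} showed that equality of squares
can become undecidable when one square is freely adjoined to a double category.
In our reduction a pinwheel plays the part of such a square, but the double
category under test remains finite. The overall picture resembles Malcev's
results on embedding semigroups in groups \cite{Malcev}, and the theorem of
Hirsch and Hodkinson on finite relation algebras \cite{HH}.

\smallskip

\noindent{\bf Outline of the paper.}
Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:rep} shows that
pseudo representations can be made strict. Section~\ref{sec:tilings} introduces
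tilings and proves that unambiguity is necessary.
Section~\ref{sec:example} works out the counterexample. In
Section~\ref{sec:action} we let squares act on tiled staircases, and in
Sections~\ref{sec:embedding} and~\ref{sec:full} we derive the two embedding
theorems from this action. Section~\ref{sec:undecidable} proves undecidability;
its constructions can be read directly after Section~\ref{sec:example}.

\section{Notational Conventions}\label{sec:notation}

Double categories and double functors are strict unless they are called pseudo,
and $\bbD$ always denotes a small double category. We follow \cite{FGK}, except
that composites of morphisms are written by juxtaposition, in diagrammatic
order. The symbol $\circ$ denotes composition in the usual order. A square
\[
\xymatrix{\cdot\ar[r]^f\ar[d]_j\ar@{}[dr]|{\alpha}&\cdot\ar[d]^k\\
\cdot\ar[r]_g&\cdot}
\]
is written $\alpha\co fk\Rightarrow jg$. Its {\em boundary} is the list of its
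four sides, and two squares are {\em parallel} if they have the same boundary.
Horizontal and vertical composites of squares are written
$\hcomp{\alpha}{\beta}$ and $\vcomp{\alpha}{\beta}$. We abbreviate every
horizontal identity morphism $1^h_x$ to $e$ and every vertical identity
morphism $1^v_x$ to $d$. The identity squares are then
\[
i^v_f\co fd\Rightarrow df,\qquad
i^h_j\co ej\Rightarrow je,\qquad
\lambda:=i^v_e=i^h_d\co ed\Rightarrow de .
\]

A double functor is {\em faithful} if it is injective on the squares with each
given boundary, and {\em full} if it is surjective on them. An {\em embedding}
is injective on objects, morphisms and squares. A double category is {\em thin}
if parallel squares are equal, and {\em finite} if it has finitely many squares.

For a 2-category $\bfK$, the double category $\bbQ\bfK$ of {\em quintets} has
the 1-cells of $\bfK$ as its morphisms in both directions, and the 2-cells
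$fk\Rightarrow jg$ as its squares. The double category $\Qbar\bfK$ of {\em
inverse quintets} is the vertical opposite of $\bbQ(\bfK^{\mathrm{co}})$. Let
$\bfH\bbE$ be the horizontal 2-category of a double category $\bbE$. A {\em
folding} on $\bbE$ is a full and faithful double functor
$\bbE\to\bbQ\bfH\bbE$ which is the identity on $\bfH\bbE$, and a {\em cofolding}
is defined in the same way using $\Qbar$; see \cite{BrownMosa,Fiore} and
\cite[Section~6]{FGK}. In particular $\bbQ\bfK$ has a folding and $\Qbar\bfK$ has
a cofolding. A {\em framed bicategory} is a horizontally weak pseudo double
category in which every vertical morphism has a companion and a conjoint
\cite{Shulman}.

We attach two ordinary categories to $\bbD$, both with the objects of $\bbD$. A
morphism of $\bfW$ is a {\em word}: a possibly empty composable string of
morphisms of $\bbD$, called its {\em letters}, which are alternately horizontal
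and vertical. Words are composed by concatenation, two adjacent letters of the
same direction being replaced by their composite. The letters $e$ and $d$ are
allowed, and are {\em not} identified with the empty word. Thus $ef=f=fe$ for
horizontal $f$, whereas $f$, $df$ and $fd$ are three different words.

The category $\bfP$ is the quotient of $\bfW$ in which $e$ and $d$ become
identities. It is the free product of the horizontal and vertical 1-categories
over their common objects. Each of its morphisms is represented by a unique word
without identity letters.

\section{Representations and Pseudo Representations}\label{sec:rep}

Two of our constructions will preserve identities or composites only up to
isomorphism. In this section we show that this makes no difference to which
squares can be told apart.

\begin{defn}
A {\em representation} of $\bbD$ in a 2-category $\bfK$ is a double functor
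$\bbD\to\bbQ\bfK$. A {\em pseudo representation} $F$ of $\bbD$ in a bicategory
consists of pseudofunctors on the horizontal and vertical 1-categories of
$\bbD$ which agree on objects, and a 2-cell
$F\alpha\co (Ff)(Fk)\Rightarrow(Fj)(Fg)$ for each square
$\alpha\co fk\Rightarrow jg$. Once the constraint isomorphisms are inserted,
composites of squares must go to pasting composites, and identity squares to
identity 2-cells.
\end{defn}

\begin{examp}\label{exa:framed}
In a framed bicategory $\bbB$, a choice of companions $j\mapsto j_*$ is a
pseudofunctor from the vertical 1-category to the horizontal bicategory.
Squares $fk\Rightarrow jg$ correspond bijectively to 2-cells
$fk_*\Rightarrow j_*g$, compatibly with identities and both compositions
\cite{GrandisPare,Fiore,Shulman}. Hence a pseudo double functor $\bbD\to\bbB$
gives a pseudo representation that identifies the same parallel squares.

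Let $\Prof$ be the framed bicategory of small categories, functors and
profunctors, where a profunctor from $A$ to $B$ is a functor
$B^{\mathrm{op}}\times A\to\Set$. Sending a horizontal functor $f\co A\to B$ to
$B(-,f-)$ gives a pseudo double functor $\bbQ\Cat\to\Prof$. It is faithful by the
Yoneda Lemma.
\end{examp}

\begin{examp}\label{exa:N}
Let $Nx$ be the category whose objects are the morphisms of $\bfP$ with codomain
$x$, with exactly one arrow between any two objects. Composition in $\bfP$ makes
$N$ a functor $\bfP\to\Cat$ which is injective on objects and morphisms. There is
exactly one natural transformation between two parallel functors into $Nx$, so
$N$ extends to a representation of $\bbD$. If $G$ is a faithful representation in
$\Cat$, then the objectwise disjoint union $G\sqcup N$ is an embedding.
\end{examp}

The next lemma adapts the usual strictification of a pseudofunctor
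\cite{PowerCoherence} to two pseudofunctors that share their objects.

\begin{lem}\label{lem:strict}
For every pseudo representation $F$ of $\bbD$ there is a representation $G$ in
$\Cat$ such that, for parallel squares $\alpha$ and $\beta$, we have
$G\alpha=G\beta$ if and only if $F\alpha=F\beta$.
\end{lem}

\begin{proof}
We may assume that the target bicategory $\bfL$ is small. Composing with the
locally faithful pseudofunctor $\coprod_z\bfL(z,-)$, we may then assume that
the target is $\Cat$.

An object of $Gx$ is a pair $o=(X,w)$, where $w\co z\to x$ is in $\bfP$ and $X$
is an object of $Fz$. The category $\bfP$ acts on these pairs on the right. Let
$|o|\in Fx$ be the result of applying to $X$ the images under $F$ of the letters
of the reduced word $w$. Put $Gx(o,o')=Fx(|o|,|o'|)$. Then $|-|\co Gx\to Fx$ is an
equivalence which is surjective on objects.

Each $o$ is uniquely of the form $o_0h_0$, where $h_0$ is horizontal, possibly an
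identity, and the reduced word of $o_0$ does not end in a horizontal letter. Let
$\kappa_o\co Fh_0|o_0|\to|o|$ be the unit constraint if $h_0$ is an identity, and
the identity otherwise. For horizontal $h$, the corresponding decomposition of
$oh$ is $o_0(h_0h)$. Define $\theta_{o,h}$ as the composite
\[
Fh|o|\xrightarrow{\;Fh(\kappa_o^{-1})\;}Fh(Fh_0|o_0|)\cong
F(h_0h)|o_0|\xrightarrow{\;\kappa_{oh}\;}|oh| .
\]
By the pseudofunctor axioms, $\theta_{o,e}$ is the unit constraint, and
$\theta_{oh,h'}\circ Fh'(\theta_{o,h})$ is the composition constraint followed by
$\theta_{o,hh'}$. Define $\theta_{o,j}$ for vertical $j$ in the same way.

Let a morphism $h$ of either direction act by $o\mapsto oh$ on objects, and by
$Fh$ conjugated with $\theta$ on arrows. For $\alpha\co fk\Rightarrow jg$ put
\[
(G\alpha)_o=\theta_{oj,g}\circ Fg(\theta_{o,j})\circ(F\alpha)_{|o|}\circ
\bigl(\theta_{of,k}\circ Fk(\theta_{o,f})\bigr)^{-1}.
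\]
This transports $F$ along the equivalences $|-|$. The two properties of $\theta$
say that the transported constraints are identities, so $G$ is a
representation. The formula shows that $G\alpha$ and $F\alpha$ determine each
other.
\end{proof}

\section{Tilings in a Double Category}\label{sec:tilings}

Only tilings of rectangles are needed to state our results, but the proofs use
slightly more general regions.

A {\em staircase} is a nonempty finite union of closed nondegenerate
axis-parallel rectangles with a common upper right corner. Its boundary consists
of a top side, a right side, and the {\em front}. The front goes from the left
end of the top side to the lower end of the right side, and its maximal straight
segments are called {\em runs}. The runs go alternately down and to the right.
The first is vertical and the last is horizontal. A rectangle is a staircase
with two runs.

\begin{defn}
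A {\em tiling} in $\bbD$ is a dissection of a staircase into finitely many
nondegenerate rectangles, the {\em tiles}, together with a finite set of {\em
vertices} on the sides of the tiles, including all their corners. The vertices
cut the sides into {\em edges}, directed rightwards or downwards. Vertices are
labelled by objects. Horizontal and vertical edges are labelled by horizontal
and vertical morphisms between the labels of their ends. Each tile is labelled
by a square whose sides are the composites of the labels along its sides.
\end{defn}

An {\em isomorphism} of tilings is a homeomorphism of the staircases which
preserves vertices, rightward edges, downward edges, tiles and labels. A square
is regarded as a tiling with one tile and four vertices.

\begin{defn}
We write $\approx$ for the equivalence relation on tilings generated by
isomorphisms and the following {\em moves}.
\begin{enumerate}
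\item[(M1)] Delete a vertex which is not a corner of any tile, and compose the
labels of its two edges.
\item[(M2)] Delete an edge which is an entire side of two tiles, keeping its
endpoints, and compose the labels of the two tiles.
\end{enumerate}
We call $\bbD$ {\em unambiguous} if $\alpha\approx\beta$ implies $\alpha=\beta$
for all squares $\alpha,\beta$.
\end{defn}

Two tiles with a common side can be {\em merged}: delete the vertices inside
that side by (M1), then apply (M2). We refer to the reverse process as {\em
cutting}. The moves preserve the composites along the top side, the right side
and each run. In particular, equivalent squares are parallel.

We use Power's pasting theorem \cite{PowerPasting} in the following form. Take a
finite connected plane directed graph without directed cycles, with two distinct
vertices on the outer face such that every vertex lies on a directed path from
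the first to the second. Label it in a 2-category. Then the bounded faces can be
ordered so that their 2-cells, suitably whiskered, compose to a 2-cell from one
boundary path to the other. The composite is the same for all such {\em
admissible} orders.

A tiling is a graph of this kind, since edges point right or down and only the
two ends of the front lack an incoming or an outgoing edge. Given a
representation $\rho$, each tiling $\tau$ therefore has a pasting composite
$\rho(\tau)$, from the image of its top and right sides to the image of its
front. If $\tau$ is rectangular, this is a quintet.

\begin{lem}\label{lem:pasting}
If $\tau\approx\tau'$, then $\rho(\tau)=\rho(\tau')$. Consequently, equivalent
squares are identified by every representation, and by every pseudo double
functor to a framed bicategory.
\end{lem}

\begin{proof}
Isomorphisms and (M1) change neither the admissible orders nor the whiskered
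2-cells. For (M2), take an admissible order for the coarser tiling and replace
the merged tile by its two parts, the right one before the left one or the upper
one before the lower one. This order is admissible for the finer tiling, and it
gives the same composite because $\rho$ preserves composites of squares. The
last assertion follows from Example~\ref{exa:framed} and Lemma~\ref{lem:strict}.
\end{proof}

\section{Example: A Pinwheel with Two Composites}\label{sec:example}

We now show that unambiguity is a genuine restriction. The example will also be
the core of the construction in Section~\ref{sec:undecidable}.

Let $\bbG$ be the thin double category of the $3\times3$ grid. Its objects are
the points $(p,q)$ with $p,q\in\{0,1,2,3\}$, where $p$ increases downwards and $q$
to the right. Its squares are the rectangles $[p,p']\times[q,q']$, composed by
taking unions. The degenerate rectangles are the identity squares. Consider the
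pinwheel and one of its refinements:
\begin{center}
\setlength{\unitlength}{24pt}
\begin{picture}(8,3.4)(0,-0.2)
\put(0,0){\framebox(3,3){}}
\put(0,2){\line(1,0){2}}\put(2,1){\line(0,1){2}}
\put(1,1){\line(1,0){2}}\put(1,0){\line(0,1){2}}
\put(0,2){\makebox(2,1){$\sA$}}\put(2,1){\makebox(1,2){$\sB$}}
\put(1,0){\makebox(2,1){$\sC$}}\put(0,0){\makebox(1,2){$\sD$}}
\put(1,1){\makebox(1,1){$\sE$}}
\put(5,0){\framebox(3,3){}}
\put(5,2){\line(1,0){2}}\put(7,1){\line(0,1){2}}
\put(6,1){\line(1,0){2}}\put(6,0){\line(0,1){3}}
\put(5,2){\makebox(1,1){$\sA'$}}\put(6,2){\makebox(1,1){$\sA''$}}
\put(7,1){\makebox(1,2){$\sB$}}\put(6,0){\makebox(2,1){$\sC$}}
\put(5,0){\makebox(1,2){$\sD$}}\put(6,1){\makebox(1,1){$\sE$}}
\end{picture}
\end{center}
Add to these seven rectangles the following five:
\begin{gather*}
\sF=[0,2]\times[1,2],\qquad \sG=[0,2]\times[1,3],\qquad \sR=[0,3]\times[1,3],\\
\sL=[0,3]\times[0,1],\qquad \sZ=[0,3]\times[0,3].
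\end{gather*}
Comparing the intervals, one finds exactly six composable pairs among the twelve
rectangles:
\begin{equation}\label{equ:six}
\begin{gathered}
\hcomp{\sA'}{\sA''}=\sA,\qquad \hcomp{\sF}{\sB}=\sG,\qquad \hcomp{\sL}{\sR}=\sZ,\\
\vcomp{\sA'}{\sD}=\sL,\qquad \vcomp{\sA''}{\sE}=\sF,\qquad \vcomp{\sG}{\sC}=\sR .
\end{gathered}
\end{equation}
Together with the identity squares, they thus form a double subcategory of
$\bbG$. Let $\bbX$ be obtained from it by replacing each of $\sA'$, $\sL$, $\sZ$
by two copies, indexed by $i=0,1$, with
\[
\hcomp{\sA'_i}{\sA''}=\sA,\qquad \vcomp{\sA'_i}{\sD}=\sL_i,\qquad
\hcomp{\sL_i}{\sR}=\sZ_i ,
\]
and with identity squares acting as identities.

\begin{prop}\label{prop:pinwheel}
The structure $\bbX$ is a double category, and $\sZ_0\approx\sZ_1$. Hence $\bbX$
does not embed in $\bbQ\bfK$ for any 2-category $\bfK$, and it has no faithful
pseudo double functor to a framed bicategory.
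\end{prop}

\begin{proof}
The two sides of an instance of associativity or interchange lie over the same
rectangle, so we need only compare indices. A binary composite which has an index
inherits it from the factor covering the cell $[0,1]\times[0,1]$. By induction,
an iterated composite which has an index inherits it from the unique entry
covering that cell, whatever the bracketing. So $\bbX$ is a double category.

In the pinwheel, cut $\sA$ into $\sA'_i$ and $\sA''$. The other five equations of
\eqref{equ:six} then merge the tiles into $\sZ_i$. Thus both $\sZ_0$ and $\sZ_1$
are equivalent to the pinwheel, and Lemma~\ref{lem:pasting} applies.
\end{proof}

\section{The Action of Squares on Staircases}\label{sec:action}

For the converse of Lemma~\ref{lem:pasting} we need a representation which
identifies only equivalent squares. As in Cayley's theorem, we let $\bbD$ act on
something built from itself: a square acts on a tiled staircase by being placed
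in a notch of the front.

Call a word {\em proper} if its first letter is vertical and its last letter is
horizontal. The {\em type} of a tiling is the proper word whose letters are the
composites along the runs. Let $T(w)$ be the set of $\approx$-classes of tilings
of type $w$.

A factorization of a letter of $w$ need not be visible as a vertex of a given
tiling. We first show that it can be made visible in an essentially unique way.
A {\em marking} of a tiling is a set of vertices of the front which contains the
endpoints of all runs, and no other vertex of the first or last run. Its {\em
pattern} is the sequence of composites between consecutive marks. Marked tilings
are {\em equivalent} if they are connected by isomorphisms preserving the
marking and by moves which do not delete or create marks. The endpoints of runs
are corners of tiles, so if only these are marked we recover $\approx$.

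Let $r$ be a horizontal run of a marked tiling, other than the last run. Let $f$
be its composite, and let $f=f_1\cdots f_m$ be any factorization with $m\geq1$. To
{\em add a strip} along $r$, subdivide the first edge $k$ of the next run as $dk$.
Then adjoin the rectangle spanned by $r$ and the new edge $d$, with label $i^v_f$,
with left side $d$, and with bottom side subdivided as $f_1,\dots,f_m$. The marks
on $r$ are replaced by the $m+1$ vertices of this bottom side. The pattern along
the other runs does not change, since the new vertical edges are identities.

A strip along a vertical run other than the first is defined symmetrically. It
lies to the left of the run, has a label $i^h_j$, and uses an edge $e$ split off
from the end of the preceding run. Here and below, ``symmetrically'' refers to
reflection in the diagonal through the upper right corner, which amounts to
transposing $\bbD$ and reversing all its morphisms.

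\begin{lem}\label{lem:strip}
If a strip is added along a run with the factorization given by the marks already
on that run, then the result is equivalent to the original marked tiling.
\end{lem}

\begin{proof}
By symmetry let the run $r$ be horizontal. Up to isomorphism, the height $\eta$ of
the strip is less than the length of every original edge, and its bottom
vertices lie directly below the old marks.

In the original tiling, prolong $r$ to the right to a maximal horizontal segment
$\bar r$ made of edges. By maximality, $\bar r$ is a union of entire bottom sides
of tiles, and the part of $\bar r$ to the right of $r$ is a union of entire top
sides of tiles. From each tile of the latter kind, cut off a top slice of height
$\eta$, labelled by a vertical identity square. Together with the strip, these
slices form a row of vertical identity squares under the whole of $\bar r$. Merge
the row into one tile.

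Every vertex on the bottom of this tile lies below a vertex of $\bar r$, and the
bottom edges carry the corresponding composites. We can therefore insert vertices
until the bottom is a translate of $\bar r$ with the same labels. Now cut the row
below the corners of the tiles above $\bar r$, and merge each piece into the tile
above it. The labels of those tiles do not change. The surviving vertices of
$\bar r$ are unmarked and are no longer corners of tiles; at the right end of
$\bar r$ this holds by maximality. Delete them, which absorbs the edges $d$. The
result is the original marked tiling with $\bar r$ lowered by $\eta$, and this is
isomorphic to the original.
\end{proof}

\begin{lem}\label{lem:marks}
Let $w$ be a proper word. Factor each letter other than the first and the last into
one or more morphisms of the same direction. Then forgetting the marks is a
bijection from the classes of marked tilings with the resulting pattern to $T(w)$.
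\end{lem}

\begin{proof}
We forget the interior marks of one run $r$ at a time. In the other direction, add
a strip along $r$ with the prescribed factorization. This is well defined on
classes, because an isomorphism extends over the strip, and a move can still be
performed after a sufficiently thin strip has been added.

Forgetting and then adding the strip is the identity by Lemma~\ref{lem:strip}. If
we add the strip and then forget, we can delete the formerly marked interior
vertices by (M1). What remains is a strip with the trivial factorization, and
Lemma~\ref{lem:strip} applies again.
\end{proof}

Let $\alpha\co fk\Rightarrow jg$ be a square, and let $s,t$ be words such that
$sfkt$ is defined and proper. We define a function
\[
s\alpha t\co T(sfkt)\longrightarrow T(sjgt).
\]
By Lemma~\ref{lem:marks}, represent a class by a marked tiling whose pattern
consists of the letters of $s$, then $f$ and $k$, then the letters of $t$. The
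marked segments with composites $f$ and $k$ meet at a notch of the front. Adjoin
the rectangle that they span, with label $\alpha$ and new edges $j$ and $g$, and
forget the marks. Isomorphisms and moves of marked tilings carry over to the
enlarged tilings, so the function is well defined.

\begin{prop}\label{prop:action}
Let $\alpha\co fk\Rightarrow jg$. The following hold whenever the functions
involved are defined.
\begin{enumerate}
\item[(A1)] For $\beta\co f'k'\Rightarrow kg'$ we have
$s\hcomp{\alpha}{\beta}t=(s\alpha g't)\circ(sf\beta t)$.
\item[(A2)] For $\beta\co gk'\Rightarrow j'g'$ we have
$s\vcomp{\alpha}{\beta}t=(sj\beta t)\circ(s\alpha k't)$.
\item[(A3)] For $\beta\co f'k'\Rightarrow j'g'$ we have
\[
(sjgt\beta u)\circ(s\alpha tf'k'u)=(s\alpha tj'g'u)\circ(sfkt\beta u).
\]
\item[(A4)] If $t$ contains a vertical letter, then $s\,i^v_f\,t$ is bijective. If
$s$ contains a horizontal letter, then $s\,i^h_j\,t$ is bijective.
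\end{enumerate}
\end{prop}

\begin{proof}
For (A1)--(A3), choose a representative marked at all the factors displayed in the
source word and at all the letters of $s,t,u$. Every function in the equation can
then be computed without changing the representative. In (A1) and (A2) the two
results differ by merging the two new tiles and deleting a vertex. In (A3) they
are the same tiling.

By symmetry we prove only the first half of (A4). Suppose first that $s$ ends with
a vertical letter. If $t$ begins with a vertical letter, then $sfdt=sft=sdft$, and
$s\,i^v_f\,t$ adds a strip along a run. By Lemma~\ref{lem:strip},
\begin{equation}\label{equ:strip}
s\,i^v_f\,t=1\qquad\text{if $s$ ends and $t$ begins with a vertical letter.}
\end{equation}
Otherwise $t=gu$, with $g$ horizontal and $u$ beginning with a vertical letter.
Since $sd=s$ and $du=u$, we have functions
\begin{align*}
\phi=s\,i^v_f\,gu&\co T(sfdgu)\to T(sfgu),\\
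\psi=sf\,i^v_g\,u&\co T(sfgu)\to T(sfdgu).
\end{align*}
By (A1) and \eqref{equ:strip}, $\phi\circ\psi=s\,i^v_{fg}\,u=1$. Applying (A3) to the
word $s(fd)(gd)u$ gives
\[
\psi\circ\phi=(s\,i^v_f\,dgu)\circ(sfd\,i^v_g\,u),
\]
and both factors are identities by \eqref{equ:strip}. So $\phi$ is bijective.

Finally suppose $s=s'h$, with $h$ horizontal and $s'$ ending in a vertical letter.
By (A1),
\[
s'\,i^v_{hf}\,t=(s'\,i^v_h\,ft)\circ(s\,i^v_f\,t).
\]
The first two functions are bijective by the case already treated, hence so is the
third.
\end{proof}

\section{The Embedding Theorem}\label{sec:embedding}

Proposition~\ref{prop:action} will give a representation in all respects except the
preservation of identities. We repair this defect by splitting the idempotents $e$
and $d$ simultaneously, up to isomorphism.

A {\em module} at an object $x$ is a family of sets $X(w)$, indexed by all words
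with domain $x$, together with functions $s\alpha t\co X(sfkt)\to X(sjgt)$. Here $s$
and $t$ are arbitrary composable words, possibly empty. We require (A1)--(A3), and
that all identity squares act bijectively. A morphism of modules is a family of
functions commuting with the action. To obtain a small category, we take all $X(w)$
to be subsets of one fixed set which contains every $T(w)$. By
Proposition~\ref{prop:action},
\[
T^x(w)=T(de\,w\,de)
\]
defines a module at $x$. The padding by $de$ ensures that all words are proper and
that the hypotheses of (A4) hold.

A word $a\co x\to y$ gives a functor from modules at $x$ to modules at $y$. We write
it on the right, so that $(Xa)(w)=X(aw)$, and a morphism $\phi$ is sent to $\phi a$.
A square $\alpha\co fk\Rightarrow jg$ gives a map $X\alpha\co Xfk\to Xjg$, whose
components are the functions $s\alpha t$ with $s$ empty. It is a morphism of modules
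by (A3), and it is natural in $X$. By (A1) and (A2), these natural transformations
preserve both compositions of squares. Those coming from identity squares are
invertible.

\begin{defn}
A {\em unital module} at $x$ is a module $X$ at $x$ with isomorphisms
$\eps\co Xe\to X$ and $\delta\co Xd\to X$ such that
\begin{equation}\label{equ:unital}
\eps e=1_{Xe},\qquad \delta d=1_{Xd},\qquad
\delta\circ\eps d=\eps\circ\delta e\circ X\lambda .
\end{equation}
Let $Ux$ be the category of unital modules at $x$ and module morphisms commuting
with $\eps$ and $\delta$.
\end{defn}

For horizontal $f$ and vertical $j$ with domain $x$, put
\begin{align*}
(X,\eps,\delta)f&=(Xf,1,\delta^f),& \delta^f&=\delta f\circ Xi^v_f,\\
(X,\eps,\delta)j&=(Xj,\eps^j,1),& \eps^j&=\eps j\circ(Xi^h_j)^{-1}.
\end{align*}

\begin{lem}\label{lem:U}
These formulas and the maps $X\alpha$ define a pseudo representation $U$ in $\Cat$,
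whose composition constraints are identities. For every module $Y$, the module
$Yde$ has a unital structure.
\end{lem}

\begin{proof}
We check \eqref{equ:unital} for $(Xf,1,\delta^f)$. The first equation is trivial. By
naturality, the equation $\delta d=1$, and (A2),
\[
\delta^f\circ\delta^fd
=\delta f\circ\delta df\circ Xd\,i^v_f\circ Xi^v_f\,d
=\delta f\circ Xi^v_f=\delta^f .
\]
Since $\delta^f$ is invertible, $\delta^fd=1$. The third equation reads
$\delta^f=\delta^fe\circ Xf\lambda$, and follows from (A1) for
$\hcomp{i^v_f}{\lambda}=i^v_f$. We have used only that $\delta$ is invertible and
$\delta d=1$. Taking $X=Yd$, $\delta=1$ and $f=e$ therefore proves the last
assertion.

For $(Xj,\eps^j,1)$, naturality, the equation $\eps e=1$, and (A1) give
\[
\eps^j\circ\eps^je=\eps j\circ(Xi^h_j\,e\circ Xe\,i^h_j)^{-1}=\eps^j ,
\]
so $\eps^je=1$. The third equation reads $\eps^jd=\eps^j\circ Xj\lambda$, and follows
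from (A2) for the vertical composite of $i^h_j$ and $\lambda$. By naturality, both
constructions are functors. They preserve composition strictly, since
$(\delta^f)^{f'}=\delta^{ff'}$ by (A1) and $(\eps^j)^{j'}=\eps^{jj'}$ by (A2).

Let $\alpha\co fk\Rightarrow jg$. The unital structure on $Xfk$ is
$((Xf\,i^h_k)^{-1},1)$, and that on $Xjg$ is $(1,Xj\,i^v_g)$. So $X\alpha$ is a
morphism of unital modules provided that
\[
X\alpha e\circ Xf\,i^h_k=X\alpha=Xj\,i^v_g\circ X\alpha d .
\]
These are (A1) and (A2) for the composites of $\alpha$ with $i^h_k$ and with $i^v_g$.

The equations \eqref{equ:unital} say that $\eps$ and $\delta$ are morphisms of unital
modules from $(X,\eps,\delta)e$ and $(X,\eps,\delta)d$ to $(X,\eps,\delta)$. We take
them as the unit constraints. The unit axioms for the horizontal pseudofunctor hold
because $\eps f=(\eps e)f=1$ and because the first structure map of $Xf$ is $1$. The
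vertical case is the same. Finally, the definitions of $\delta^f$ and $\eps^j$ say
exactly that identity squares go to identities once the unit constraints are
inserted.
\end{proof}

\begin{prop}\label{prop:kernel}
There is a representation $G$ of $\bbD$ in $\Cat$ such that, for parallel squares
$\alpha$ and $\beta$, we have $G\alpha=G\beta$ if and only if $\alpha\approx\beta$.
\end{prop}

\begin{proof}
Let $G$ be obtained from $U$ by Lemma~\ref{lem:strict}. One implication is
Lemma~\ref{lem:pasting}. For the other, let $\alpha,\beta\co fk\Rightarrow jg$ have
upper left corner $x$, and suppose $U\alpha=U\beta$. Evaluate at the unital module
$T^xde$ and at the empty word. We obtain
\begin{equation}\label{equ:same}
dede\,\alpha\,de=dede\,\beta\,de\co T(dede\,fk\,de)\to T(dede\,jg\,de).
\end{equation}
Consider the tiling
\[
\begin{bmatrix}
\lambda&\lambda&i^v_f&\lambda\\
\lambda&\lambda&i^v_f&\lambda\\
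i^h_j&i^h_j&\alpha&i^h_k\\
\lambda&\lambda&i^v_g&\lambda
\end{bmatrix},
\]
which is equivalent to $\alpha$. The first row, the last column, and the two middle
tiles of the second row form a tiling $\sigma$ of type $dede\,fk\,de$. The whole
grid is obtained from $\sigma$ by applying $dede\,\alpha\,de$ and then adjoining the
six remaining identity squares, row by row from right to left. Each of these six
steps is one of the functions of Section~\ref{sec:action}. Neither they nor $\sigma$
change when $\alpha$ is replaced by $\beta$. By \eqref{equ:same}, the grids for
$\alpha$ and $\beta$ are equivalent, so $\alpha\approx\beta$.
\end{proof}

\begin{thm}[Embedding Theorem]\label{thm:embedding}
For a small double category $\bbD$, the following are equivalent.
\begin{enumerate}
\item $\bbD$ is unambiguous.
\item $\bbD$ embeds in $\bbQ\Cat$.
\item $\bbD$ embeds in $\bbQ\bfK$ for some small 2-category $\bfK$.
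\item $\bbD$ embeds in a double category with folding.
\item $\bbD$ embeds in a double category with cofolding.
\item There is a faithful pseudo double functor $\bbD\to\Prof$.
\item There is a faithful pseudo double functor from $\bbD$ to some framed
bicategory.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{prop:kernel} and Example~\ref{exa:N} give (i)$\Rightarrow$(ii), and
(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) is clear. A folding is a faithful
representation, so (iv)$\Rightarrow$(i) by Lemma~\ref{lem:pasting}. The implications
(ii)$\Rightarrow$(vi)$\Rightarrow$(vii)$\Rightarrow$(i) follow from
Example~\ref{exa:framed} and Lemma~\ref{lem:pasting}.

Reflecting rectangular tilings in a horizontal line shows that $\bbD$ is unambiguous
if and only if its vertical opposite is. If (v) holds, the vertical opposite has a
faithful representation, which gives (i). If (i) holds, the vertical opposite embeds
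in $\bbQ\Cat$, so $\bbD$ embeds in $\Qbar(\Cat^{\mathrm{co}})$, which gives (v).
\end{proof}

We call $\bbD$ {\em embeddable} if it satisfies these conditions.

\begin{rmk}
A double category with a faithful double functor to an unambiguous one is
unambiguous. So if $\bbD$ is embeddable, then so are its double categories of
endomorphisms and of monads. These inherit cofoldings from $\bbD$, but do not appear
to inherit foldings \cite[Section~7]{FGK}. Theorem~\ref{thm:embedding} shows that
this asymmetry disappears up to embedding.
\end{rmk}

\section{Full Embeddings and General Composition}\label{sec:full}

An embedding in quintets gives every tiling a composite, but the composite may lie
outside $\bbD$. We now determine when it can be kept inside.

\begin{defn}
A {\em general composition} on $\bbD$ assigns to each rectangular tiling $\tau$ a
square $m(\tau)$ with the same boundary. We require that $m(\alpha)=\alpha$ for each
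square $\alpha$, and that $m$ be invariant under isomorphisms, (M1), (M2), and the
following move.
\begin{enumerate}
\item[(M3)] If some of the tiles form a rectangular tiling $\sigma$, replace them by a
single tile labelled $m(\sigma)$, keeping the vertices on its boundary.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:onto}
Let $\bfK$ be a 2-category with underlying category $\bfP$, and let $\rho$ be a
representation in $\bfK$ which is the canonical map on objects and morphisms. Suppose
that the 2-cells $\rho(\alpha)$ generate $\bfK$. Then for any boundary $f,k,j,g$ in
$\bbD$, every 2-cell $fk\Rightarrow jg$ of $\bfK$ is $\rho(\tau)$ for a rectangular
tiling $\tau$ with that boundary.
\end{lem}

\begin{proof}
For a word $w$ parallel to $fk$, let $S(w)$ be the set of 2-cells $\rho(\tau)$, where
$\tau\in T(de\,w\,de)$ has top side $f$ and right side $k$. A function $s\alpha t$ does
not change these two sides, and it composes $\rho(\tau)$ with a whiskered copy of
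$\rho(\alpha)$. In particular, the bijections of (A4) do not change $\rho(\tau)$.

We claim that $S(w)$ depends only on the image of $w$ in $\bfP$. By symmetry it is
enough to show $S(sdt)=S(st)$. If $des$ ends in a vertical letter, the two padded
words are equal. Otherwise $des=s'h$, with $h$ horizontal and $s'$ ending in a
vertical letter. Then $s'\,i^v_h\,tde$ is a bijection
$T(de\,sdt\,de)\to T(de\,st\,de)$, which proves the claim.

It follows that the union of the sets $S(w)$ is closed under composition with
whiskered generators. It contains the identity of $fk$, which comes from the staircase
with the three tiles $i^v_f$, $\lambda$, $i^h_k$. Hence it contains all 2-cells with
source $fk$. In particular, a 2-cell $fk\Rightarrow jg$ comes from a tiling of type
$de\,jg\,de$. Adjoining $i^h_j$ and then $i^v_g$ makes this tiling rectangular.
\end{proof}

\begin{thm}[Full embeddings]\label{thm:full}
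A small double category has a full embedding in a double category of quintets if and
only if it admits a general composition.
\end{thm}

\begin{proof}
Given a full embedding $\rho$, define $m$ by $\rho(m(\tau))=\rho(\tau)$. Invariance
under (M3) is proved like invariance under (M2) in Lemma~\ref{lem:pasting}: in an
admissible order for the coarser tiling, replace the new tile by an admissible order
for $\sigma$.

Conversely, let $m$ be a general composition. Repeat the constructions of
Sections~\ref{sec:action} and~\ref{sec:embedding} with (M3) added to the moves. This
move leaves the front untouched, and it can still be performed after a strip or a
tile has been adjoined. Hence Lemmas~\ref{lem:strip} and~\ref{lem:marks} and
Proposition~\ref{prop:action} keep their proofs.

A rectangular tiling $\tau$ with boundary $f,k,j,g$ has a pasting composite
$X\tau\co Xfk\to Xjg$ at each module $X$. To compute it for $X=T^xa$, where $a$ is a
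word, choose a representative marked according to the edges on the top and right sides
of $\tau$. Adjoin the tiles of $\tau$ in an admissible order, each time subdividing the
new sides as in $\tau$. This fills the notch with a copy of $\tau$, up to extra vertices
on its top and right sides. By (M1) and (M3), $X\tau=Xm(\tau)$.

Now retain only the modules $X$ such that $(Xa)\tau=(Xa)m(\tau)$ for all $a$ and $\tau$.
They include the $T^x$, and they are closed under the action of words. So
Lemma~\ref{lem:U} and the proof of Proposition~\ref{prop:kernel} yield a representation
$G$ which identifies parallel squares only if they are connected by isomorphisms and
the moves (M1)--(M3). Since $m$ is invariant, $G$ is faithful. Moreover
$G(\tau)=G(m(\tau))$. Indeed this holds for $U$, and in a pasting composite the
isomorphisms $\theta$ of Lemma~\ref{lem:strict} cancel along all intermediate paths.

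The embedding $\rho=G\sqcup N$ also satisfies $\rho(\tau)=\rho(m(\tau))$. Let $\bfK$ be
the sub-2-category of $\Cat$ generated by its image. By Example~\ref{exa:N}, the
underlying category of $\bfK$ is $\bfP$. By Lemma~\ref{lem:onto},
$\rho\co\bbD\to\bbQ\bfK$ is full.
\end{proof}

\section{Undecidability of the Embedding Problem}\label{sec:undecidable}

In a finite double category, composable tilings take only finitely many values. Around
a pinwheel, however, layers of tiles can accumulate without merging, and the moves can
carry out a computation on these layers. We arrange this by replacing the upper left
corner of the grid in Section~\ref{sec:example} with a whole double category.

For a double category $\bbC$, let $\pi\bbC$ be the free product of its horizontal and
vertical 1-categories, modulo a relation $fk=jg$ for each square $fk\Rightarrow jg$.
This category may be infinite even when $\bbC$ is finite.

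\begin{defn}
A {\em fork} is a finite thin double category $\bbC$ with two distinct vertical
morphisms $v_0,v_1\co a\to b$, subject to the following conditions.
\begin{enumerate}
\item[(F1)] All endomorphisms, all morphisms with codomain $a$, and all morphisms with
domain $b$ are identities.
\item[(F2)] The only non-identity vertical morphisms with codomain $b$ are $v_0$ and
$v_1$.
\item[(F3)] Every square with bottom side $1^h_b$ has the form $i^h_v$.
\end{enumerate}
\end{defn}

We first encode word problems in forks.

\begin{lem}\label{lem:fork}
From a finite presentation of a monoid $M$ and two words $u_0,u_1$ in its generators,
one can compute a fork $\bbC$ such that $v_0\neq v_1$ in $\pi\bbC$ if and only if
$u_0\neq u_1$ in $M$. Moreover, $v_0$ and $v_1$ are separated by a functor from $\pi\bbC$
to a finite category if and only if $u_0$ and $u_1$ are separated in a finite quotient
of $M$.
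\end{lem}

\begin{proof}
Let $n\geq1$ bound the lengths of $u_0$, $u_1$ and both sides of all the relations. The
objects of $\bbC$ are $a,b,0,\dots,n$. The horizontal 1-category is freely generated by
an arrow $\omega\co n\to b$, and by one arrow $p\to p+1$ for each generator of $M$ and
each $0\leq p<n$. A word $w$ in the generators with $p+|w|\leq n$ thus gives a horizontal
morphism $w^{(p)}\co p\to p+|w|$. The vertical morphisms are $v_0$, $v_1$, the identities
of $a$ and $b$, and exactly one morphism from each of $a,0,\dots,n$ to each of
$0,\dots,n$. We denote all morphisms of this last kind by $z$.

The squares are the boundaries generated, under both compositions, by the boundaries of
identity squares and by
\begin{equation}\label{equ:generators}
\begin{gathered}
\sigma^{(0)}z\Rightarrow z\,\sigma^{(p)},\qquad
l^{(0)}z\Rightarrow z\,r^{(0)},\\
1^h_a\,v_i\Rightarrow z\,\bigl(u_i^{(n-|u_i|)}\omega\bigr).
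\end{gathered}
\end{equation}
Here $\sigma$ is a generator, $0\leq p<n$, $l=r$ is a relation, and $i=0,1$. There are
only finitely many boundaries, so $\bbC$ is finite and computable.

Conditions (F1) and (F2) are clear. We prove (F3) by induction on the generation of
squares. It holds for identity squares, and no square in \eqref{equ:generators} has
bottom $1^h_b$. If a horizontal composite has bottom $1^h_b$, then so do both factors.
If a vertical composite has bottom $1^h_b$, then the lower factor is some $i^h_v$, so the
upper factor has bottom $1^h_b$ or $1^h_a$. It is then a horizontal identity, by induction
or by (F1).

Send $z$ and $\omega$ to $1$, each $\sigma^{(p)}$ to $\sigma$, and $v_i$ to $u_i$. The
boundaries \eqref{equ:generators} commute in $M$, hence so do all squares. We obtain a
functor $\pi\bbC\to M$. So a homomorphism out of $M$ which separates $u_0,u_1$ gives a
functor with the same target which separates $v_0,v_1$.

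Conversely, define a homomorphism $w\mapsto\hat w$ from the free monoid to $\pi\bbC(0,0)$
by $\hat\sigma=\sigma^{(0)}z$. The morphisms $z$ among $0,\dots,n$ are invertible, so the
first family in \eqref{equ:generators} gives $z\,w^{(p)}z=\hat w$ whenever $w^{(p)}$ is
defined. By the second family, the homomorphism factors through $M$. By the third,
$v_i=z\,\hat u_i\,z\,\omega$. Thus a functor $\Phi$ which separates $v_0,v_1$ gives a
homomorphism from $M$ to the endomorphism monoid of $\Phi(0)$ which separates $u_0,u_1$.
\end{proof}

Next we attach a fork $\bbC$ to the grid, starting with a thin double category $\bbE$.
Its objects are those of $\bbC$ and those of $\bbG$ other than $(0,0)$. Its morphisms are
those of $\bbC$, those of $\bbG$ with domain other than $(0,0)$, and, for each object $c$
of $\bbC$ and all $p,q\geq1$, one horizontal morphism $c\to(0,q)$ and one vertical
morphism $c\to(p,0)$. Its squares are those of $\bbC$, and one square for each boundary
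whose lower right corner is not in $\bbC$.

Collapsing $\bbC$ to $(0,0)$ gives a double functor $\bbE\to\bbG$. Over a rectangle not
containing $(0,0)$ there is exactly one square, which we denote by the name of the
rectangle. The remaining squares outside $\bbC$ are the following, where $p,q\geq1$.
\begin{enumerate}
\item Over $[0,p]\times\{0\}$, a square $x_p(h)$ with top side $h$, for each horizontal
morphism $h$ of $\bbC$.
\item Over $\{0\}\times[0,q]$, a square $y_q(v)$ with left side $v$, for each vertical
morphism $v$ of $\bbC$.
\item Over $\mathsf{Y}=[0,p]\times[0,q]$, a square $\mathsf{Y}(c)$ with upper left corner
$c$, for each object $c$ of $\bbC$. We call these the {\em corner squares}.
\end{enumerate}
Let $\bbE'$ consist of all objects and morphisms of $\bbE$, together with
\begin{itemize}
\item all squares over degenerate rectangles, except $x_1(h)$ and $x_2(h)$ for
non-identity $h$ with codomain $b$;
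\item the squares $\sA''$, $\sB$, $\sC$, $\sD$, $\sE$, $\sF$, $\sG$, $\sR$;
\item the corner squares $\sA(b)$, $\sA(a)$, $\sA'(a)$, $\sL(a)$, $\sZ(a)$.
\end{itemize}
Note that $\sA'(b)$ is left out, so that the pinwheel with corner $b$ cannot be refined as
in Section~\ref{sec:example}.

\begin{lem}\label{lem:closed}
The collection $\bbE'$ is a double subcategory of $\bbE$. The only non-identity squares
composable with $\sA(b)$ in $\bbE'$ are $y_2(v_0)$ and $y_2(v_1)$, placed above it.
\end{lem}

\begin{proof}
Suppose an excluded square $x_p(h)$ is a composite of two squares. If the composite is
horizontal, or if it is vertical and the upper factor is not in $\bbC$, then one of the
factors is excluded too. Otherwise the upper factor is a square $\gamma$ of $\bbC$ with
top side $h$, and the lower factor is some $x_p(h')$. By (F1) the right side of $\gamma$ is
$1^v_b$, so $h'$ has codomain $b$. By (F3), $h'$ is not an identity, so $x_p(h')$ is
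excluded. This proves closure when both factors lie over degenerate rectangles.

If both lie over nondegenerate rectangles, closure follows from \eqref{equ:six}. In the
mixed case, the degenerate factor is an identity, unless it is some $x_p(h)$ to the left
of a corner square or some $y_q(v)$ above one. If the corner is $a$, then $h$ or $v$ is an
identity by (F1). For $\sA(b)$, the exclusions force $h$ to be an identity. By (F2), $v$ is
an identity or some $v_i$, and in the latter case the composite is $\sA(a)$.
\end{proof}

Let $\bbD(\bbC)$ be obtained from $\bbE'$ by replacing each of $\sA(a)$, $\sA'(a)$,
$\sL(a)$, $\sZ(a)$ by two copies $\sA_i$, $\sA'_i$, $\sL_i$, $\sZ_i$, for $i=0,1$. A binary
composite lying over one of these four squares has exactly one factor which is a corner
square. If that factor has an index, the composite inherits it. In the only other case we
put
\[
\vcomp{y_2(v_i)}{\sA(b)}=\sA_i .
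\]

\begin{lem}
The structure $\bbD(\bbC)$ is a finite double category.
\end{lem}

\begin{proof}
The unit laws are clear. For associativity and interchange we need only compare indices,
so assume that the composite has one. Exactly one entry is a corner square. If it has an
index, both sides inherit that index. Otherwise it is $\sA(b)$, and we use
Lemma~\ref{lem:closed}.

In a row of three squares containing $\sA(b)$, the other two are identities. In a column
of three, at least one is an identity, by (F1) and (F2). Now consider a $2\times2$ array.
If $\sA(b)$ is in the top row, the bottom row consists of vertical identities. If it is in
the bottom row, the other column consists of horizontal identities; when that column is on
the left, this is (F3). In each case the required equation follows from the unit laws.
\end{proof}

\begin{prop}\label{prop:reduction}
Let $\bbC$ be a fork. Then $\bbD(\bbC)$ is embeddable if and only if $v_0\neq v_1$ in
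$\pi\bbC$. It embeds in the quintets of a finite 2-category if and only if $v_0$ and $v_1$
are separated by a functor from $\pi\bbC$ to a finite category.
\end{prop}

\begin{proof}
Let $\rho\co\bbD(\bbC)\to\bbQ\bfK$ be an embedding. For an object $c$ of $\bbC$, the boundary
of $\sZ(c)$ lies in $\bbD(\bbC)$. Let $S(c)$ be the set of all quintets whose boundary is its
image under $\rho$. For horizontal $h$ and vertical $v$ in $\bbC$ with codomain $c$, and for
$\xi\in S(c)$, put
\[
S(h)(\xi)=\hcomp{\rho x_3(h)}{\xi},\qquad S(v)(\xi)=\vcomp{\rho y_3(v)}{\xi}.
\]
This is contravariantly functorial in $h$ and in $v$. If $\gamma\co fk\Rightarrow jg$ is a
square of $\bbC$, then composing
\[
\begin{bmatrix}\rho\gamma&\rho y_3(k)\\ \rho x_3(g)&\xi\end{bmatrix}
\]
by columns and by rows gives $S(f)\circ S(k)=S(j)\circ S(g)$. So $S$ is a presheaf on
$\pi\bbC$.

Let $\xi\in S(b)$ be the pasting composite of the pinwheel with tiles $\sA(b)$, $\sB$, $\sC$,
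$\sD$, $\sE$. Then $S(v_i)(\xi)$ is the pasting composite of this pinwheel with $y_3(v_i)$
placed on top. Cut $y_3(v_i)$ into $y_2(v_i)$ and an identity square, and merge these into
$\sA(b)$ and $\sB$. We get the pinwheel with corner tile $\sA_i=\hcomp{\sA'_i}{\sA''}$, which
is equivalent to $\sZ_i$ as in Section~\ref{sec:example}. By Lemma~\ref{lem:pasting},
$S(v_i)(\xi)=\rho(\sZ_i)$. Hence $S$ separates $v_0$ and $v_1$. If $\bfK$ is finite, then $S$
takes values in a finite full subcategory of $\Set$.

Conversely, suppose that some functor out of $\pi\bbC$ separates $v_0$ and $v_1$. Composing it
with the covariant hom-functor at the image of $a$, we get $\Phi\co\pi\bbC\to\Set$ with
$\Phi v_0\neq\Phi v_1$. Its values are finite if the first functor had a finite target. Choose
$\chi\co\Phi b\to\mathbb{Z}/2$ with $\chi\circ\Phi v_0\neq\chi\circ\Phi v_1$.

We define $\rho\co\bbD(\bbC)\to\bbQ\Cat$. On the objects and morphisms of $\bbC$ it is $\Phi$,
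with sets viewed as discrete categories. Every other object goes to the group $\mathbb{Z}/2$,
viewed as a category with one object. A morphism leaving $\bbC$ goes to the unique functor
$\Phi c\to\mathbb{Z}/2$, and a morphism outside $\bbC$ goes to the identity. The boundary of
every square now commutes. Send all squares other than the corner squares to identity
transformations.

For a corner square with corner $c$, a natural transformation of the required kind is a
function $\Phi c\to\mathbb{Z}/2$. Send $\sA(b)$ to $\chi$, and every square with index $i$ to
$\chi\circ\Phi v_i$. Pasting a square to the right of or below a corner square does not change
this function. Pasting $x_p(h)$ or $y_q(v)$ on the left or above precomposes it with $\Phi h$
or $\Phi v$. This agrees with the rule for indices, so $\rho$ is a double functor. It is
faithful, because distinct parallel squares differ only in their index. By
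Example~\ref{exa:N}, $\bbD(\bbC)$ is embeddable.

If $\Phi$ has finite values, then $\rho$ lands in $\bbQ\bfK$ for a finite $\bfK$, and it
remains to find a finite substitute for $N$. In the horizontal 1-category of $\bbD(\bbC)$ all
endomorphisms are identities, so a composite is invertible only if both factors are. Fix a
large integer $\nu$. Assign to each object the set of horizontal morphisms into it, together
with a base point and enough numbered extra points to make $\nu$ elements. Let morphisms act by
composition and preserve base points. Let isomorphisms preserve the numbered points, and let all
other morphisms send them to the base point. This is a faithful functor, and the same
construction applies vertically.

Identify all these sets with $\{1,\dots,\nu\}$. Let $\bfJ$ have the objects of $\bbD(\bbC)$, all
self-maps of $\{1,\dots,\nu\}$ as 1-cells between any two objects, and exactly one 2-cell
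between any two parallel 1-cells. We have obtained a representation in $\bfJ$ which is injective
on objects and morphisms. Together with $\rho$, it gives an embedding in
$\bbQ(\bfK\times\bfJ)$.
\end{proof}

We use two classical results about triples consisting of a finite semigroup presentation and two
words. The set of triples in which the words are equal is $\Sigma^0_1$-complete, by Post's
reduction of the halting problem \cite{Post}. By a theorem of Gurevich
\cite{Gurevich,GurevichLewis}, it is recursively inseparable from the set of triples in which the
words are separated in a finite quotient: no decidable set contains one and is disjoint from the
other. Adjoining an identity gives the same statements for monoids.

\begin{thm}[Undecidability]\label{thm:undecidable}
It is undecidable whether a finite double category is embeddable. More precisely, the following
hold.
\begin{enumerate}
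\item The set of embeddable finite double categories is $\Pi^0_1$-complete.
\item The finite double categories which are not embeddable are recursively inseparable from
those which embed in the quintets of a finite 2-category.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:fork} and Proposition~\ref{prop:reduction} compute, from a finitely presented
monoid $M$ and words $u_0,u_1$, a finite double category. It is embeddable if and only if
$u_0\neq u_1$ in $M$. It embeds in the quintets of a finite 2-category if and only if $u_0$ and
$u_1$ are separated in a finite quotient. This proves (ii) and the hardness in (i).

A tiling with at most $n$ vertices is isomorphic to one whose vertices have integer coordinates
between $0$ and $n$. For a finite double category we can therefore list such tilings up to
isomorphism, and decide whether moves among them connect two distinct squares. Doing this for
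$n=1,2,\dots$ and applying Theorem~\ref{thm:embedding}, we see that the finite double categories
which are not embeddable form a recursively enumerable set.
\end{proof}

\begin{cor}
No finite set of first-order axioms characterizes the embeddable double categories, even among
finite double categories. No computable function of the size of an ambiguous finite double
category bounds the number of vertices in the tilings needed to connect two distinct squares.
\end{cor}

\begin{proof}
A finite set of first-order axioms can be checked in a finite structure. A computable bound would
limit the search in the preceding proof to a single value of $n$. Either would decide
embeddability.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BrownMosa}
R.~Brown and G.~H.~Mosa,
\emph{Double categories, 2-categories, thin structures and connections},
Theory Appl. Categ. \textbf{5} (1999), 163--175.

\bibitem{Dawson}
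R.~Dawson,
\emph{A forbidden-suborder characterization of binarily-composable diagrams in double
categories},
Theory Appl. Categ. \textbf{1} (1995), no.~7.

\bibitem{DawsonPare}
R.~Dawson and R.~Par\'e,
\emph{General associativity and general composition for double categories},
Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. \textbf{34} (1993), 57--79.

\bibitem{DawsonPareFree}
R.~Dawson and R.~Par\'e,
\emph{What is a free double category like?},
J. Pure Appl. Algebra \textbf{168} (2002), 19--34.

\bibitem{DPP}
R.~Dawson, R.~Par\'e and D.~Pronk,
\emph{Free extensions of double categories},
Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{45} (2004), 35--80.

\bibitem{Delpeuch}
A.~Delpeuch,
\emph{The word problem for double categories},
Theory Appl. Categ. \textbf{35} (2020), 1--18; arXiv:1907.09927.

\bibitem{DiLavoreRoman}
E.~Di Lavore and M.~Rom\'an,
\emph{Timing via pinwheel double categories},
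arXiv:2504.12846.

\bibitem{EE}
A.~Ehresmann and C.~Ehresmann,
\emph{Multiple functors IV. Monoidal closed structures on $\mathrm{Cat}_n$},
Cahiers Topologie G\'eom. Diff\'erentielle \textbf{20} (1979), 59--104.

\bibitem{Ehresmann}
C.~Ehresmann,
\emph{Cat\'egorie double des quintettes; applications covariantes},
C. R. Acad. Sci. Paris \textbf{256} (1963), 1891--1894.

\bibitem{Fiore}
T.~M.~Fiore,
\emph{Pseudo algebras and pseudo double categories},
J. Homotopy Relat. Struct. \textbf{2} (2007), 119--170.

\bibitem{FGK}
T.~M.~Fiore, N.~Gambino and J.~Kock,
\emph{Double adjunctions and free monads},
Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{53} (2012); arXiv:1105.6206.

\bibitem{GrandisPare}
M.~Grandis and R.~Par\'e,
\emph{Adjoint for double categories},
Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{45} (2004), 193--240.

\bibitem{Gurevich}
Yu.~Gurevich,
\emph{The word problem for certain classes of semigroups} (Russian),
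Algebra i Logika \textbf{5} (1966), no.~5, 25--35.

\bibitem{GurevichLewis}
Yu.~Gurevich and H.~R.~Lewis,
\emph{The word problem for cancellation semigroups with zero},
J. Symbolic Logic \textbf{49} (1984), 184--191.

\bibitem{HH}
R.~Hirsch and I.~Hodkinson,
\emph{Representability is not decidable for finite relation algebras},
Trans. Amer. Math. Soc. \textbf{353} (2001), 1403--1425.

\bibitem{Malcev}
A.~Malcev,
\emph{\"Uber die Einbettung von assoziativen Systemen in Gruppen I, II},
Mat. Sbornik \textbf{6} (1939), 331--336, and \textbf{8} (1940), 251--264.

\bibitem{Post}
E.~L.~Post,
\emph{Recursive unsolvability of a problem of Thue},
J. Symbolic Logic \textbf{12} (1947), 1--11.

\bibitem{PowerCoherence}
A.~J.~Power,
\emph{A general coherence result},
J. Pure Appl. Algebra \textbf{57} (1989), 165--173.

\bibitem{PowerPasting}
A.~J.~Power,
\emph{A 2-categorical pasting theorem},
J. Algebra \textbf{129} (1990), 439--445.

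\bibitem{Shulman}
M.~Shulman,
\emph{Framed bicategories and monoidal fibrations},
Theory Appl. Categ. \textbf{20} (2008), 650--738.

\end{thebibliography}

\end{document}
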